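\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\CG}{\mathbf{(CG)}}
\newcommand{\AMC}{\mathbf{(AMC)}}
\newcommand{\WS}{\mathbf{(WS)}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tv}[1]{\|#1\|}

\title{The Set Theory of Grothendieck Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that the sentences of set theory which $\ZFC$ proves to be valid in every sheaf model are axiomatised, over intuitionistic set theory $\IZF$, by a single sentence. The resulting theory is stable under sheaves and contains every subtheory of $\ZFC$ with this property; in particular, it proves the Axiom of Multiple Choice. The sentence says that the universe is generated over a classical model of $\ZFC$ by a generic flat functor. It can be expressed because of a second result: in every sheaf model over $\ZFC$, the class of constant sets is definable from parameters. This extends the theorem of Laver and Woodin from Boolean-valued models to arbitrary Grothendieck toposes, where even the ordinals of the ground model have to be recovered.
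\end{abstract}

\section{Introduction}

A set theory which is meant to be used inside sheaf toposes has to be stable under sheaves: it has to prove that its axioms remain valid in sheaf models. Excluded middle and the usual choice principles fail this test, but they leave traces which pass it. Moerdijk and Palmgren found such a trace of choice in \cite{MP}. Van den Berg and Moerdijk \cite{BM} isolated a simpler one, the Axiom of Multiple Choice $\AMC$, and proposed to add it to Aczel's theory $\CZF$ together with the axiom $\WS$ for W-types. Stability was one of their main criteria.

Axioms of this kind have been found one at a time, and it is natural to ask where the process ends. What remains of $\ZFC$ if we insist on stability under sheaves? In other words, which sentences hold in all Grothendieck toposes? The axioms of $\IZF$ do, and so does $\AMC$. So do many other sentences, such as excluded middle for arithmetical formulas.

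We will show that one axiom accounts for all of them. We call it the \emph{Axiom of Classical Ground} $\CG$. Informally, it says:
\begin{quote}
There is a transitive class $K$ which satisfies $\ZFC$ with classical logic, and there is a site in $K$ with a generic flat functor, such that every set is the value of a name in $K$.
\end{quote}
As it stands, this quantifies over a class, and the main work of the paper is to replace that quantifier by one over sets. We obtain the following results.
\begin{enumerate}
\item In every sheaf model over $\ZFC$, the class of constant sets is defined, from parameters, by one fixed formula (Theorem \ref{definability}).
\item A sentence is provable in $\IZF+\CG$ if and only if $\ZFC$ proves that it is valid in every sheaf model (Theorem \ref{completeness}).
\item The theory $\IZF+\CG$ is the largest subtheory of $\ZFC$ which is stable under sheaves (Theorem \ref{largest}).
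\end{enumerate}
These results may be read as an internal form of Giraud's theorem. A universe of sets can express, without any reference to a base given in advance, that it is a sheaf extension of a model of $\ZFC$.

For Boolean-valued models the first result is the theorem of Laver \cite{Laver} and Woodin \cite{Woodin}. We will adapt its proof by means of Hamkins's cover and approximation properties \cite{Hamkins}, as presented in \cite{Laver,Reitz}. Turning it into an axiom follows the example of Reitz's Ground Axiom \cite{Reitz}. For symmetric extensions, Usuba \cite{Usuba} proved definability of the ground, and characterised these extensions by Blass's principle of small violations of choice \cite{Blass}.

All these arguments start from the fact that a model and its extension have the same ordinals. This fails in sheaves. For example, let $\kappa$ be the supremum of a strictly increasing sequence $(\kappa_n)$ of ordinals. In sheaves on the convergent sequence $\omega+1$ there is an ordinal with value $\kappa_n$ at the point $n$ and $\kappa$ at the limit. It satisfies trichotomy and all its elements are locally constant, but it is not locally constant itself. The new step in our proof is a counting argument which excludes such ordinals (Lemma \ref{ordinals}).

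The scope of the results should be stated clearly. The base theory is classical and has choice, and $\CG$ is not stable under realizability. So we do not offer $\CG$ as a predicative replacement for $\AMC$. It is the exact upper bound for all classically provable axioms which are stable under sheaves, predicative or not.

The paper is organised as follows. Section 2 recalls sheaf models. In Section 3 we define grounds and prove in $\IZF$ that a ground determines truth in the universe. Section 4 contains the proof of definability, and Section 5 those of completeness and stability. In Section 6 we compare $\CG$ with other axioms.

\section{Sheaf models}

In this section we work in $\ZFC$. By $\IZF$ we always mean the version with Collection.

Let $(\C,J)$ be a small site. The \emph{closure} of a sieve $S$ on $c$ consists of the $g:d\to c$ for which $g^*S$ covers $d$. A sieve is \emph{closed} if it equals its closure. An object is \emph{null} if the empty sieve covers it.

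\begin{defi}
A \emph{name at $c$} is, recursively, a set $\tau$ of pairs $(f,\sigma)$, with $f:d\to c$ and $\sigma$ a name at $d$, such that $(f,\sigma)\in\tau$ implies $(fg,\sigma\cdot g)\in\tau$ for all $g$ with codomain $d$. Here
\[ \sigma\cdot g=\{(h,\rho):(gh,\rho)\in\sigma\}. \]
The \emph{depth} of $\tau$ is the least ordinal above the depths of these $\sigma$. Restriction does not increase depth.
\end{defi}

Forcing is defined as usual. For atomic formulas:
\begin{itemize}
\item $c\Vdash\sigma\subseteq\tau$ iff $\dom f\Vdash\rho\in\tau\cdot f$ for all $(f,\rho)\in\sigma$;
\item $c\Vdash\sigma=\tau$ iff $c$ forces both inclusions;
\item $c\Vdash\sigma\in\tau$ iff $c$ is covered by the sieve of those $f$ for which there is a pair $(f,\rho)\in\tau$ with $\dom f\Vdash\sigma\cdot f=\rho$.
\end{itemize}
For the connectives and quantifiers one uses the Kripke--Joyal clauses. Thus $\bot$, $\vee$ and $\exists$ are interpreted on a cover, while $\to$ and $\forall$ refer to all arrows into $c$. For names $\vec\tau$ at $c$,
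\[ \tv{\varphi(\vec\tau)}=\{f:\dom f\Vdash\varphi(\vec\tau\cdot f)\} \]
is a closed sieve on $c$, and $\tv{\varphi(\vec\tau\cdot g)}=g^*\tv{\varphi(\vec\tau)}$. We often suppress restrictions of parameters. A sentence is \emph{valid} over the site if every object forces it. All theorems of $\IZF$ are valid, and $\IZF$ itself proves this for each of them \cite{Fourman,Hayashi,BMIII}.

Each set $a$ has a name $\check a=\{(f,\check b):b\in a\}$ at every object $c$, where $f$ ranges over the arrows into $c$. We say that $c$ forces $\tau$ to be \emph{constant} if $c$ is covered by arrows $f$ such that $\dom f\Vdash\tau=\check a$ for some $a$. An induction on formulas gives:

\begin{lemm}\label{transfer}
If $\varphi(\vec a)$ holds, then the relativisation of $\varphi(\check{\vec a})$ to the constant sets is forced. If $\varphi(\vec a)$ fails, then its negation is forced. In particular, a non-null object forces $\check a=\check b$ only if $a=b$.
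\end{lemm}

Names modulo forced equality form a large sheaf $U$. It is the union of the hierarchy $U_\alpha=\bigcup_{\beta<\alpha}\Pow(U_\beta)$ in the topos of sheaves.

\begin{defi}
A site is \emph{concrete} if it has a terminal object and every representable is a sheaf which embeds in $U$.
\end{defi}

The following reduction is known; see \cite{Fourman,Freyd,BS}.

\begin{lemm}\label{concrete}
Every site has the same sheaf model, and hence the same valid sentences, as some concrete site.
\end{lemm}
\begin{proof}
Let $\mathcal E$ be the topos of sheaves, and let $\mathcal W$ be the full subcategory of objects which embed in some $U_\alpha$. It is closed under subobjects, finite products, quotients, small sums and power objects, because these constructions can be carried out in $\IZF$, using constant index sets for the sums. Each object of $\mathcal W$ is covered by quotients of representables which lie in $\mathcal W$, and up to isomorphism there is only a set of these. By Giraud's theorem $\mathcal W$ is a Grothendieck topos.

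The hierarchy $U_\alpha$ and the constant sets are the same in $\mathcal W$ as in $\mathcal E$. The interpretation of a formula is a subobject of each $U_\alpha^n$, computed by Heyting operations, quantification along projections, and joins and meets. These too are the same in both toposes. So we may take a small generating full subcategory of $\mathcal W$, closed under finite limits, with the jointly epimorphic families as covers.
\end{proof}

Over a concrete site, the representables and the maps between them are sets and functions of the model. They form an internal functor $y$ from $\check\C$ to sets. The elements of $y(\check c)$ at stage $d$ are, locally, the arrows $e:d\to c$. Two such arrows are forced to be equal only if they are equal, and $y(\check f)$ acts by composition with $f$.

\section{Grounds}

In this section our metatheory is $\IZF$, except in Proposition \ref{soundground}.

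Let $\ZFC_0$ be Zermelo set theory with Choice and Foundation, together with the following assertions:
\begin{itemize}
\item $V_\alpha$ and $\alpha+\omega$ exist for every ordinal $\alpha$;
\item every set belongs to some $V_\alpha$;
\item every well-founded extensional relation has a transitive collapse.
\end{itemize}
In $\ZFC$, the set $V_\theta$ is a model of $\ZFC_0$ whenever $\theta=\beth_\theta$.

\begin{defi}
A \emph{classical universe} is a transitive set $m$ which satisfies $\ZFC_0$ and all instances of excluded middle. We write $V^m_\alpha$ for its ranks.
\end{defi}

Satisfaction in set structures is definable in $\IZF$, so this is expressed by one formula.

Suppose that $y$ is a functor from a small category $\C$ to sets. We write $fe$ for $y(f)(e)$. If $e\in y(c)$ and $S$ is a sieve on $c$, then we write $e\models S$ to mean that $e=fe'$ for some $f\in S$ and some $e'$. The \emph{value} of a name $\tau$ at $c$ under $e\in y(c)$ is defined by recursion:
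\[ \val(\tau,e)=\{\val(\sigma,e'):(f,\sigma)\in\tau,\ e'\in y(\dom f),\ fe'=e\}. \]
Finally, let $X$ be a set of pairs $(f,T)$, where $f:d\to c$ and $T$ is a sieve on $d$. Then $\Pi X$ denotes the following sieve on $c$:
\[ \Pi X=\{g:\ h\in T\text{ whenever }(f,T)\in X\text{ and }fh=gk\text{ for some }k\}. \]

\begin{defi}\label{ground}
A \emph{ground} consists of a class $K$, a pair $(\C,J)\in K$ which is a site according to $K$, and a functor $y$ from $\C$ to sets, subject to the following conditions.
\begin{description}
\item[(G1)] Every element of $K$ belongs to a classical universe $m\subseteq K$. Every set of elements of $K$ is included in an element of $K$.
\item[(G2)] The functor $y$ is flat, that is, its category of elements is cofiltered. Moreover, $e\models S$ for all $e\in y(c)$ and $S\in J(c)$.
\item[(G3)] Every set is of the form $\val(\tau,e)$ for a name $\tau\in K$.
\item[(G4)] Let $e\in y(c)$, and let $X\in K$ be a set of pairs $(f,T)$, with $f:d\to c$ and $T$ a closed sieve on $d$. If $e'\models T$ whenever $(f,T)\in X$ and $fe'=e$, then $e\models\Pi X$.
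\end{description}
\end{defi}

Condition (G4) expresses genericity. It is a version of Blechschmidt's Nullstellensatz for generic models \cite{Blechschmidt}. For a definable class $K$, the whole definition is a single formula.

\begin{lemm}\label{inner}
If $K$ satisfies {\rm (G1)}, then all theorems of $\ZFC$, including all instances of excluded middle, hold in $K$.
\end{lemm}
\begin{proof}
By (G1), the class $K$ is transitive, and any finitely many of its elements lie in a common classical universe $m\subseteq K$. We show by induction on $\varphi$ that for all $a\in K$ the set
\[ D_\varphi(a)=\{\vec x\in a^n:\varphi^K(\vec x)\} \]
belongs to $K$. Membership between elements of $K$ is decidable, so this implies that $\varphi^K$ is decidable.

For atomic formulas and connectives, use bounded Separation in a suitable $m$. For $\exists z\,\varphi$, Separation and Collection give a subset of $K$ containing a witness for each $\vec x\in a^n$ which has one. By (G1), some $b\in K$ includes this subset as well as $a$. Then
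\[ D_{\exists z\varphi}(a)=\{\vec x\in a^n:(\exists z\in b)\,(z,\vec x)\in D_\varphi(b)\}\in K. \]
As $\varphi^K$ is decidable, $\forall z\,\varphi$ is equivalent in $K$ to $\neg\exists z\,\neg\varphi$. This completes the induction, and proves Separation and excluded middle in $K$.

Collection in $K$ follows from Collection and (G1). For Power Set, include the set $\Pow(a)\cap K$ in an element of $K$ and apply Separation. Set induction relativises to any transitive class. The remaining axioms are inherited from the classical universes.
\end{proof}

So forcing over $(\C,J)$ can be developed inside $K$. In the rest of this section, names and the sieves $\tv\varphi$ are those of $K$.

\begin{lemm}\label{calculus}
Suppose that we are given a ground. The following hold for sieves $S,T$, names $\tau$ and sets $X$ in $K$.
\begin{enumerate}
\item $ge\models S$ iff $e\models g^*S$.
\item $e\models S\cap T$ iff $e\models S$ and $e\models T$.
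\item $e$ satisfies $S$ iff it satisfies the closure of $S$.
\item $\val(\tau\cdot g,e)=\val(\tau,ge)$.
\item Given $e\in y(c)$, every set is of the form $\val(\sigma,e')$ with $fe'=e$ for some $f$.
\item The converse of the implication in {\rm (G4)} holds.
\end{enumerate}
\end{lemm}
\begin{proof}
Flatness gives amalgamation: if $fe_1=ge_2$, then there are $h,k,e_3$ with $fh=gk$, $he_3=e_1$ and $ke_3=e_2$. Items 1 and 6 follow at once.

For item 2, suppose $e=fe'$ with $f\in S$, and $e\models T$. Then $e'\models f^*T$ by item 1, so $e\models S\cap T$. For item 3, suppose $e=fe'$ where $f^*S$ covers. Then $e'\models f^*S$ by (G2), so $e\models S$.

Item 4 is proved by induction on $\tau$. The inclusion from left to right is immediate. Conversely, let $(f,\sigma)\in\tau$ and $fe_1=ge$. Amalgamate to get $fh=gk$, $he_3=e_1$ and $ke_3=e$. Then $(k,\sigma\cdot h)\in\tau\cdot g$, and $\val(\sigma\cdot h,e_3)=\val(\sigma,e_1)$ by the induction hypothesis.

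For item 5, write the set as $\val(\sigma_0,e_0)$ by (G3). By flatness there is an $e'$ which maps to both $e$ and $e_0$. Now use item 4.
\end{proof}

\begin{theo}\label{truth}
Suppose that we are given a ground. For every formula $\varphi$, all names $\vec\tau$ at $c$ and all $e\in y(c)$,
\[ \varphi(\val(\vec\tau,e))\iff e\models\tv{\varphi(\vec\tau)}. \]
In particular, every sentence which is valid over $(\C,J)$ according to $K$ is true.
\end{theo}
\begin{proof}
We use Lemma \ref{calculus} throughout. The atomic formulas are treated together, by induction on the natural sum of the depths of the two names, as computed in $K$.

\emph{Membership.} We have $\val(\sigma,e)\in\val(\tau,e)$ iff there are $(f,\rho)\in\tau$ and $e'$ with $fe'=e$ and $\val(\sigma\cdot f,e')=\val(\rho,e')$. By induction, the last equation means that $e'\models\tv{\sigma\cdot f=\rho}$. Since $\tau$ is closed under restriction, such $f,\rho,e'$ exist iff $e$ satisfies the sieve in the clause for $\sigma\in\tau$. The closure of this sieve is $\tv{\sigma\in\tau}$.

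\emph{Equality.} Put $X=\{(f,\tv{\rho\in\tau\cdot f}):(f,\rho)\in\sigma\}$. By induction, $\val(\sigma,e)\subseteq\val(\tau,e)$ iff $e'\models T$ whenever $(f,T)\in X$ and $fe'=e$. By (G4) and its converse, this is equivalent to $e\models\Pi X$. Since $\sigma$ is closed under restriction, $\Pi X=\tv{\sigma\subseteq\tau}$. Now combine the two inclusions.

We continue by induction on $\varphi$. Conjunction is item 2 of the lemma. Falsum and disjunction follow from item 3, since their sieves are the closures of the empty sieve and of a union.

\emph{Existential quantification.} By item 5 and induction, $\exists x\,\varphi$ holds iff there are $f,\sigma,e'$ with $fe'=e$ and $e'\models\tv{\varphi(\sigma,\vec\tau\cdot f)}$. This says that $e$ satisfies the sieve of those $f$ such that $\dom f$ forces an instance of $\varphi$. The closure of this sieve is $\tv{\exists x\,\varphi}$.

\emph{Universal quantification.} Put
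\[ X=\{(f,\tv{\varphi(\sigma,\vec\tau\cdot f)}):f:d\to c,\ \sigma\text{ a name at }d\}. \]
This is a set in $K$ by Lemma \ref{inner}, as $K$ has only a set of arrows and sieves. By item 5 and induction, $\forall x\,\varphi$ is equivalent to the hypothesis of (G4) for $X$, and hence to $e\models\Pi X$. The forcing clause for $\forall$ gives $\Pi X=\tv{\forall x\,\varphi}$.

\emph{Implication.} Argue in the same way with $X=\{(f,f^*\tv\psi):f\in\tv\varphi\}$, for which $\Pi X=\tv{\varphi\to\psi}$.

The last assertion follows because, by flatness, some $y(c)$ is inhabited.
\end{proof}

\begin{prop}[$\ZFC$]\label{soundground}
In the sheaf model over a concrete site $(\C,J)$, the constant sets, the site $(\check\C,\check J)$ and the functor $y$ form a ground.
\end{prop}
\begin{proof}
For $\theta=\beth_\theta$, the set $\check V_\theta$ is a classical universe, because by Lemma \ref{transfer} its satisfaction relation is the constant one. Next, suppose that $\tau$ is forced to consist of constant sets. For each $(f,\sigma)\in\tau$ and each $h$ such that $\sigma\cdot h$ is forced to equal some $\check b$, choose one such $b$. If $a$ is the set of these choices, then $\tau\subseteq\check a$ is forced. This proves (G1).

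At a stage $d$, finitely many elements $e_i\in y(\check c_i)$ are locally arrows from $d$. They are then the images of $\mathrm{id}_d$ under the arrows $e_i$, and flatness follows. For an arrow $e:d\to c$, the definition of $\models$ unwinds to
\begin{equation}\label{models}
d\Vdash(e\models\check S)\iff e^*S\text{ covers }d.
\end{equation}
This gives the rest of (G2).

For (G3), we show by induction on $\tau$ that $d\Vdash\val(\check\tau,e)=\tau\cdot e$. At a stage $k:d'\to d$, an element of the left side is locally of the form $\val(\check\sigma,e')$, with $(f,\sigma)\in\tau$ and $fe'=ek$. It equals $\sigma\cdot e'$, and $(k,\sigma\cdot e')\in\tau\cdot e$. Conversely, if $(k,\sigma)\in\tau\cdot e$, take $f=ek$ and $e'=\mathrm{id}$. In particular $\tau=\val(\check\tau,\mathrm{id})$ is forced.

For (G4), we may assume that $e:d\to c$ is an arrow, that the set of pairs is $\check X$, and that $d$ forces the hypothesis. Let $(f,T)\in X$ and $fh=ek$. Applying the hypothesis to $h$ at stage $\dom k$, we see from \eqref{models} that $h^*T$ covers. As $T$ is closed, $h\in T$. So $e\in\Pi X$, and $d$ forces the conclusion.
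\end{proof}

\section{Definability of the constant sets}

We return to $\ZFC$. The following definition takes place in the internal language and has three parameters $\delta$, $H$ and $Y$. An element $s$ of a classical universe $m$ is called \emph{small} if $m$ contains an injection from $s$ into an element of $\delta$.

\begin{defi}\label{admissible}
A classical universe $m$ is \emph{admissible} for $\delta,H,Y$ if the following hold.
\begin{description}
\item[(a)] $H\in m$, and every $x\in m$ which is a subset of an element of $H$ belongs to $H$.
\item[(b)] If $u\in m$ and $\gamma\in\delta$, then the range of any function $\gamma\to u$ is included in a small element of $m$.
\item[(c)] If $Z\subseteq u\in m$, and $Z\cap s\in m$ for every small $s\in m$, then $Z\in m$.
\item[(d)] For every ordinal $\alpha\supseteq\delta$ of $m$, there is a surjection from a subset of $Y\times V^m_{\alpha+\omega}$ onto $\Pow(\Pow(V^m_\alpha))$.
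\end{description}
We write $K_{\delta,H,Y}$ for the union of all admissible universes.
\end{defi}

The functions in (b) and (d), the set $Z$ in (c) and the power sets in (d) are those of the ambient universe. Conditions (b) and (c) are Hamkins's cover and approximation properties. Condition (d) will take the place of the assumption that the ordinals are the same.

Fix a concrete site $(\C,J)$. Let $|\C|$ be its number of arrows, and put $\nu=2^{|\C|+\aleph_0}$ and $\delta=\nu^+$. As parameters we take
\[ \check\delta,\qquad H=\check V_{\delta^+},\qquad Y=\{(c,e):c\in\check\C,\ e\in y(c)\}. \]

\begin{theo}\label{definability}
In the sheaf model over $(\C,J)$, the class $K_{\check\delta,H,Y}$ is the class of constant sets.
\end{theo}

By Lemma \ref{concrete}, it follows that the constant sets are definable over every site. The proof will occupy the rest of this section.

\begin{lemm}\label{small}
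Let $a$ be a set.
\begin{enumerate}
\item Suppose $d$ forces that $s\subseteq\check a$ is the image of a partial function on an element of $\check\delta$. Then there is a set $t\subseteq a$ with $|t|<\delta$ and $d\Vdash s\subseteq\check t$.
\item Suppose $d$ forces that $Z\subseteq\check a$, and that $Z\cap\check t$ is constant for each $t\subseteq a$ with $|t|<\delta$. Then $d$ forces that $Z$ is constant.
\end{enumerate}
\end{lemm}
\begin{proof}
1. For each $f$ in a covering sieve, choose an ordinal $\gamma_f<\delta$ and a name $g_f$ for such a partial function. Let $t$ consist of those $x$ for which some arrow $h$ into $\dom f$, with non-null domain, forces $g_f(\check\imath)=\check x$ for some $i<\gamma_f$. Each triple $(f,h,i)$ contributes at most one $x$, so $|t|<\delta$.

2. Call $f:d'\to d$ \emph{bad} if there is an $x_f\in a$ such that $d'$ forces neither $\check x_f\in Z$ nor $\check x_f\notin Z$. Let $t$ contain one such $x_f$ for each bad $f$. The arrows which force $Z\cap\check t=\check t'$ for some $t'$ form a cover, and none of them is bad. An arrow which is not bad decides $\check x\in Z$ for every $x\in a$, and so forces $Z=\check X$ for some $X$.
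\end{proof}

\begin{lemm}\label{ranks}
If $\theta=\beth_\theta>\delta^+$, then $\check V_\theta$ is forced to be admissible.
\end{lemm}
\begin{proof}
Condition (a) follows from Lemma \ref{transfer}, and (b) and (c) from the two parts of Lemma \ref{small}.

For (d), we may assume that the ordinal is $\check\beta$ with $\beta\geq\delta$. Put $a=V_\beta$. A subset of $\check a$, at any stage, is forced to equal a name consisting of pairs $(f,\check x)$ with $x\in a$. There are at most $2^{|a|}$ such names. A subset of $\Pow(\check a)$ is forced to equal a name consisting of pairs $(f,\sigma)$ with $\sigma$ of this kind. Let $N$ be the set of these latter names. Then $|N|\leq2^{2^{|a|}}$, so there is a surjection $n:V_{\beta+\omega}\to N$.

We saw in Proposition \ref{soundground} that $\tau=\val(\check\tau,\mathrm{id})$. So the partial function $((c,e),x)\mapsto\val(\check n(x),e)$ takes every subset of $\Pow(\check a)$ as a value.
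\end{proof}

Thus every constant set belongs to $K_{\check\delta,H,Y}$. For the converse, fix an object $c$ and a name $m$ which $c$ forces to be admissible. All stages below lie over $c$.

\begin{lemm}\label{subsets}
Suppose that $a$ is transitive and $d\Vdash\check a\in m$. Then $d$ forces that the subsets of $\check a$ in $m$ are exactly its constant subsets. Consequently, if $\xi$ is an ordinal and $d\Vdash\check\xi\in m$, then $d\Vdash V^m_{\check\xi}=\check V_\xi$.
\end{lemm}
\begin{proof}
Let $t_0\subseteq a$ have size less than $\delta$. We extend it to an increasing sequence $(t_\eta)_{\eta<\delta}$ of such subsets, taking unions at limits. Given $t_\eta$, condition (b) provides, on a cover of $d$, small sets $s\in m$ with $\check t_\eta\subseteq s\subseteq\check a$. By Lemma \ref{small}(1) we can choose $t_{\eta+1}\supseteq t_\eta$ so that
\begin{equation}\label{sandwich}
d\Vdash(\exists s\in m)\ \check t_\eta\subseteq s\subseteq\check t_{\eta+1}.
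\end{equation}
We also put into $t_{\eta+1}$ an element of the symmetric difference of any two distinct members of $t_\eta$. Then $t=\bigcup_\eta t_\eta$ has size at most $\delta$, and $(t,\in)$ is extensional.

We claim that $d\Vdash\check t\in m$. By (c), it suffices to show $s'\cap\check t\in m$ for small $s'\subseteq\check a$ in $m$, at any stage over $d$. By Lemma \ref{small}(1), $s'\subseteq\check t'$ for some $t'$ of size less than $\delta$. As $\delta$ is regular, $t'\cap t\subseteq t_\eta$ for some $\eta$. With $s$ as in \eqref{sandwich}, we get $s'\cap\check t=s'\cap s\in m$. This proves the claim.

Let $\pi:t\to T$ be the transitive collapse. The universe $m$ contains a transitive collapse of $\check t$, and collapses are unique in $\IZF$. So $\check\pi\in m$. As $T\in V_{\delta^+}$, condition (a) implies that the subsets of $\check T$ in $m$ are exactly the constant ones. Transporting along $\check\pi$, we find that the same holds for $\check t$. Hence:
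\begin{quote}
$(*)$ For every $t_0\subseteq a$ of size less than $\delta$, the subsets of $\check t_0$ in $m$ are exactly its constant subsets.
\end{quote}
If $Z\subseteq\check a$ belongs to $m$, then each $Z\cap\check t_0$ is constant by $(*)$. So $Z$ is constant by Lemma \ref{small}(2). Conversely, let $X\subseteq a$ and let $s\subseteq\check a$ be small in $m$. Choose $t_0$ of size less than $\delta$ with $s\subseteq\check t_0$. Then $\check X\cap s=(\check X\cap\check t_0)\cap s\in m$ by $(*)$. So $\check X\in m$ by (c).

The last assertion follows by induction on $\xi$.
\end{proof}

To treat the ordinals we will examine $m$ at points of the topos. There need not be any points, so we pass to a forcing extension $V[G]$ in which $\nu$ has been collapsed to $\omega$ by finite conditions. The site, the names and the forcing relation remain those of $V$. The collapse has size less than $\delta$, so it preserves cardinals $\kappa\geq\delta$ and the values of $2^\kappa$.

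A \emph{path} from $d$ is a sequence of arrows $d=d_0\leftarrow d_1\leftarrow\cdots$ in $V[G]$ such that, for every $n$ and $S\in J(d_n)$, some composite $d_k\to d_n$ belongs to $S$. No object on a path is null. Prefixing an arrow to a path gives a path. If $d_n$ forces a disjunction or an existential statement, then a disjunct or an instance is forced eventually along the path.

There are enough paths. Indeed, let $S\in V$ be a sieve which does not cover $d$. By local character, every cover of $d$ contains an arrow along which $S$ pulls back to a non-covering sieve. In $V[G]$ there are only countably many covers to be met, so by bookkeeping we obtain a path with no composite $d_n\to d$ in $S$. In particular, a statement which is eventually forced along every path from $d$ is forced by $d$.

Fix a path. Two names have the same \emph{germ} if they are eventually forced to be equal. The germs of elements of $m$ form a structure $M$, the \emph{stalk} of $m$. As $m$ satisfies excluded middle, an induction on formulas shows that $M\models\varphi$ iff $\varphi^m$ is eventually forced. So $M$ is a model of $\ZFC_0$. It is well-founded, because the elements of a germ have representatives of smaller depth. We identify $M$ with its transitive collapse in $V[G]$, and speak of the \emph{value} of a name along the path. If $\check a\in m$ is eventually forced, then $\check a$ has value $a$.

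\begin{lemm}\label{ordinals}
The object $c$ forces that every ordinal of $m$ is constant.
\end{lemm}
\begin{proof}
Suppose not. Among the names at stages over $c$ which are forced to be ordinals of $m$, but not forced to be constant, choose one of least depth. Call it $\alpha$, and its stage $d$. By minimality, $d$ forces that all elements of $\alpha$ are constant. So if $\alpha$ has value $\kappa'$ along a path from $d$, with stalk $M'$, then
\begin{equation}\label{below}
\check\xi\in\alpha\text{ is eventually forced}\iff\xi<\kappa'.
\end{equation}
By Lemma \ref{subsets}, it follows that $V^{M'}_{\xi+n}=V_{\xi+n}$ for $\xi<\kappa'$ and $n<\omega$, and that the elements of these sets have constant germs.

Choose a path $q=(d_n)$ from $d$ along which $\alpha$ is never forced to equal any $\check a$. Let $M$ be the stalk along $q$, and $\kappa$ the value of $\alpha$. Then $\kappa\geq\delta^+$, since otherwise $\check\kappa\in H$ would have the same germ as $\alpha$.

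Call an infinite ordinal \emph{high} if it injects into no $V_\xi$ with $\xi$ below it; equivalently, if it is a fixed point of the beth function. We claim that $\kappa$ is high in $M$. Otherwise, for some $\xi<\kappa$, the model $M$ contains a well-ordering $w$ of type $\kappa$ on a subset of $V_\xi$. As $w\in V_{\xi+3}^M$, its germ is $\check w$. Both $\alpha$ and $\check\kappa$ are then eventually forced to be the collapse of $\check w$, contradicting the choice of $q$.

After discarding an initial segment of $q$, we may assume that $d$ forces that $\check\delta\in\alpha$ and that $\alpha$ is high in $m$. Then the value $\kappa'$ of $\alpha$ along any path from $d$ is high in $V$, because the stalk and $V$ have the same sets of rank less than $\kappa'$. In particular $\kappa$ is high in $V$, and hence in $V[G]$.

\emph{Counting germs.} Let $\lambda$ be the number, in $V[G]$, of germs along $q$ of subsets of $\Pow(V^m_\alpha)$. The set $Y$ has only countably many germs along $q$. So (d) gives
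\begin{equation}\label{upper}
\lambda\leq|V^M_{\kappa+\omega}|\leq\beth_\omega(\kappa).
\end{equation}
On the other hand, for each $\mathcal X\subseteq\Pow(V_\kappa)$ in $V$, consider the internal set
\[ Z_{\mathcal X}=\{X\cap V^m_\alpha:X\in\check{\mathcal X}\}. \]
For each $x\in V_\kappa$ it is eventually forced that $\check x\in V^m_\alpha$. So distinct subsets $X$ of $V_\kappa$ give distinct germs $\check X\cap V_\alpha^m$, and hence distinct families $\mathcal X$ give distinct germs $Z_{\mathcal X}$. Therefore
\begin{equation}\label{lower}
\lambda\geq2^{2^\kappa}.
\end{equation}
We use these bounds to show that $\alpha$ takes neither smaller nor larger values near $q$.

\emph{Smaller values.} Suppose that for every $n$ there is a path $q_n$ from $d_n$ along which $\alpha$ has a value $\kappa_n<\kappa$. For each $x\in V^M_{\kappa+\omega}$, choose a representative which is forced to lie in $V^m_{\alpha+\omega}$ at some stage $d_k$. Let $x(n)$ be its value along $q_n$ for $n\geq k$, and put $x(n)=\emptyset$ for $n<k$. Then $x(n)$ has rank less than $\kappa$.

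Equality in $m$ is decidable. So if $x\neq x'$, then some $d_l$ forces their representatives to be distinct, and $x(n)\neq x'(n)$ for all large $n$. Thus $V^M_{\kappa+\omega}$ injects into the set of $\omega$-sequences from $V[G]_\kappa$. By \eqref{upper} we get $\lambda\leq\kappa^{\aleph_0}\leq2^\kappa$, contradicting \eqref{lower}.

\emph{Larger values.} Suppose that for every $n$ there is a path $q_n$ from $d_n$ along which $\alpha$ has a value $\kappa_n>\kappa$. Put $\mu=\beth_\omega(\kappa)^+$. Each $\kappa_n$ is high in $V$, so $\kappa_n>\mu$. For $\xi<\mu$, consider the subset
\[ Z_\xi=\{\,\{\check\xi\}\cap\alpha\,\} \]
of $\Pow(V^m_\alpha)$. Suppose that $d_n\Vdash Z_\xi=Z_\eta$. By \eqref{below}, $\check\xi\in\alpha$ is eventually forced along $q_n$. Hence so is $\check\xi=\check\eta$, and $\xi=\eta$. The $Z_\xi$ therefore have distinct germs along $q$. So $\lambda\geq\mu$, contradicting \eqref{upper}.

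A path from $d_{n+1}$ extends to a path from $d_n$. So there is an $n$ such that $\alpha$ has value $\kappa$ along every path from $d_n$. Since the elements of $\alpha$ are constant, \eqref{below} now gives $d_n\Vdash\alpha=\check\kappa$. This contradicts the choice of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{definability}]
One inclusion is Lemma \ref{ranks}. For the other, let $x$ belong to an admissible universe $m$. Then $x\in V^m_\alpha$ for some ordinal $\alpha$ of $m$. Locally, $\alpha=\check\xi$ by Lemma \ref{ordinals}, and then $V^m_\alpha=\check V_\xi$ by Lemma \ref{subsets}. So $x$ is constant.
\end{proof}

\section{Completeness and stability under sheaves}

We can now state the axiom as a sentence of set theory.
\begin{description}
\item[Axiom of Classical Ground $\CG$:] There are sets $\delta,H,Y,\C,J,y$ such that $K_{\delta,H,Y}$, $(\C,J)$ and $y$ form a ground.
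\end{description}

\begin{theo}\label{completeness}
For every sentence $\varphi$, the following are equivalent.
\begin{enumerate}
\item $\IZF+\CG\vdash\varphi$.
\item $\ZFC$ proves that $\varphi$ is valid over every site.
\end{enumerate}
\end{theo}
\begin{proof}
By Proposition \ref{soundground} and Theorem \ref{definability}, $\ZFC$ proves that $\CG$ is valid over every concrete site, and hence, by Lemma \ref{concrete}, over every site. Together with the soundness of $\IZF$, this gives $1\Rightarrow2$.

For the converse, argue in $\IZF+\CG$ and take a ground. By Lemma \ref{inner}, the $\ZFC$-proof of statement 2 applies in $K$. So $\varphi$ is valid over $(\C,J)$ according to $K$, and $\varphi$ holds by Theorem \ref{truth}.
\end{proof}

The particular definition of $K_{\delta,H,Y}$ is not important for the meaning of the axiom:

\begin{coro}
For any definable class $K$, $\IZF$ proves that if $K$ is part of a ground, then $\CG$ holds.
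\end{coro}
\begin{proof}
Being a model of $\ZFC$, the class $K$ regards $\CG$ as valid over its site. Apply Theorem \ref{truth}.
\end{proof}

\begin{rema}
The same proof gives two variations. First, requiring $\C$ to be a poset in $\CG$ gives a complete axiom for Heyting-valued models, since a frame with its canonical topology is a concrete site. Second, $\ZFC$ may be replaced by any extension $T$. One then takes, for each theorem $\theta$ of $T$, the version of $\CG$ which adds that $K_{\delta,H,Y}$ satisfies $\theta$.
\end{rema}

Call a theory \emph{stable under sheaves} if it proves, for each of its axioms, that this axiom is valid over every site. For predicative theories one only asks this for sites with a presentation, as in \cite{BM}. Either reading will do below, because in $\ZFC$ every site has a presentation.

\begin{theo}\label{largest}
The theory $\IZF+\CG$ is a subtheory of $\ZFC$ and is stable under sheaves. It contains every subtheory of $\ZFC$ which is stable under sheaves.
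\end{theo}
\begin{proof}
Over the trivial site, validity is truth. So $\ZFC\vdash\CG$.

Let $T$ be a stable subtheory of $\ZFC$, and let $\varphi$ be one of its axioms. Then $T$, and hence $\ZFC$, proves that $\varphi$ is valid over every site. So $\IZF+\CG\vdash\varphi$ by Theorem \ref{completeness}.

As $\IZF$ is stable, it remains to derive in $\IZF+\CG$ the sentence ``$\CG$ is valid over every site''. By Theorem \ref{completeness}, it suffices to show in $\ZFC$ that this sentence is valid in every sheaf model. This is the usual iteration of sheaf models. Let $\mathcal E$ be the topos of sheaves on a concrete site. A site in the model at stage $c$ is an internal site in $\mathcal E/c$. Its topos $\mathcal F$ of internal sheaves is bounded over $\mathcal E/c$, and so is a Grothendieck topos, since bounded geometric morphisms compose \cite[B3.1]{Elephant}. The sheaf model built on the internal site is the cumulative hierarchy of $\mathcal F$. Indeed, both are obtained by iterating the power object of $\mathcal F$, and every internal ordinal is locally bounded in rank by a constant one. So $\CG$ is valid there, again by Theorem \ref{completeness}.
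\end{proof}

\section{Relation of CG to other axioms}

Recall that $\AMC$ asserts that for every set $X$ there is a set of surjections onto $X$ such that every surjection onto $X$ is refined by one of them. The original version of \cite{MP} is called strong $\AMC$ in \cite{BM}.

\begin{coro}
The theory $\IZF+\CG$ proves $\WS$, $\AMC$, strong $\AMC$ and the Regular Extension Axiom.
\end{coro}
\begin{proof}
The first three are theorems of $\ZFC$ whose validity in sheaf models follows from the stability results in \cite{MP,BM}. So Theorem \ref{completeness} applies. The Regular Extension Axiom follows from strong $\AMC$ and $\WS$ by \cite[Theorem 7.1(ii)]{MP}.
\end{proof}

The choice principle behind these consequences can be made explicit.

\begin{prop}\label{svc}
The theory $\IZF+\CG$ proves the following.
\begin{enumerate}
\item There is a set $Y$ such that every set is the image of a subset of $Y\times\eta$, for some ordinal $\eta$ satisfying trichotomy.
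\item Excluded middle holds for all formulas of first-order arithmetic.
\end{enumerate}
\end{prop}
\begin{proof}
Take a ground, and let $Y$ be the disjoint union of the sets $y(c)$. Given a set $X$, conditions (G3) and (G1) together with Collection provide a set $N\in K$ of names such that each element of $X$ is a value of a name in $N$. In $K$ there is a bijection between $N$ and an ordinal $\eta$. This proves the first statement. The second holds because the natural numbers and their operations belong to $K$.
\end{proof}

With classical logic, the first statement is Blass's principle of small violations of choice \cite{Blass}, which characterises the symmetric extensions of models of $\ZFC$ \cite{Usuba}. So $\CG$ may be regarded as its intuitionistic counterpart.

The second statement shows that $\CG$ is not stable under realizability, and that it does not follow from $\AMC$. For the Kleene realizability model over $\ZFC$ satisfies $\IZF$ \cite{McCarty} and $\AMC$ \cite{BM}, while it refutes the decidability of the halting problem.

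Theorem \ref{largest} therefore settles the question with which we started for sheaves alone, and over a classical base. We do not know whether the sentences valid in all iterated sheaf and realizability models can also be axiomatised by a single sentence over $\IZF$. Nor do we know whether there is a predicative analogue, in which $\ZFC$ is replaced by a set theory validated by Martin-L\"of's type theory. Our proof of definability uses classical cardinal arithmetic in the base in an essential way, so these questions will need a different method.

\end{document}
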